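\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\oM}{\overline M}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Assh}{Assh}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\udeg}{udeg}
\DeclareMathOperator{\Deg}{Deg}

\begin{document}
\title[Unmixed components and unmixed degrees]
{On the invariance of unmixed components and the unmixed degrees}
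\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finitely generated module over a quotient of a Cohen-Macaulay
local ring. Cuong and Quy proved a splitting theorem for local cohomology,
deduced that the unmixed components of $M$ modulo suitable parameters are
invariants of $M$, and built an extended degree from these invariants. We give
short proofs of all three results. The splitting is read off from one diagram.
The invariance comes from an explicit isomorphism and needs no cohomology.
Bertini's rule follows, with an exact error term, from the symmetry of Koszul
homology. The proofs allow parameters in the square of Schenzel's ideal
$\fb(M)$ instead of its cube, and the square is optimal.
\end{abstract}
\maketitle

\section{Introduction}
In what follows $(R,\fm)$ denotes a quotient of a Cohen-Macaulay local ring and
$M$ a finitely generated $R$-module of dimension $d$. Unless stated otherwise,
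$d>0$. Among the submodules of $M$ of dimension less than $d$ there is a largest
one, the {\it unmixed component} $U(M)$, also written $U_M(0)$. We put
$\oM=M/U(M)$.

By the classical unmixed theorem, $M$ is Cohen-Macaulay exactly when the modules
$U(M/(x_{i+1},\ldots,x_d)M)$, $1\le i\le d$, vanish for a system of parameters
$x_1,\ldots,x_d$. For a general $M$ these modules vary with the parameters.
Cuong and Quy \cite{CQ} discovered that they stop varying once the parameters
are deep enough, as measured by Schenzel's ideal
$$\fb(M)=\bigcap_{\underline y}\ \bigcap_{i=1}^d
\Ann\frac{(y_1,\ldots,y_{i-1})M:y_i}{(y_1,\ldots,y_{i-1})M}.$$
Here the first intersection is taken over all systems of parameters
$\underline y$ of $M$. Following \cite{MQ,CQ}, a system of parameters
$x_1,\ldots,x_d$ is a {\it $C$-system} if
$x_j\in\fb(M/(x_{j+1},\ldots,x_d)M)^3$ for every $j$. We call it
{\it admissible} if the same holds with squares in place of cubes. Thus every
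$C$-system is admissible.

Our purpose is to give simpler proofs of the three main theorems of \cite{CQ}.
The first is stated there for $x\in\fb(M)^3$.

\begin{theorem}\label{A}
Let $x\in\fb(M)^2$ be a parameter element of $M$. For every ideal $I$ of $R$ and
every $i<d-\dim R/I-1$ there is an isomorphism
$$H^i_I(M/xM)\cong H^i_I(M)\oplus H^{i+1}_I(\oM).$$
\end{theorem}

The proof in \cite{CQ} uses the Nagel-Schenzel isomorphism and two tools from
\cite{CQ11}: a calculus of extension classes, and a prime avoidance lemma which
writes $x$ as a sum of products whose factors and partial sums are all parameter
elements. We need none of these. We take any expression $x=\sum a_kc_k$ and
treat all its terms at once, by factoring multiplication by $x$ through $M^n$.

The second theorem is the structure theorem of \cite{CQ}, stated there for
$C$-systems.

\begin{theorem}\label{B}
For $1\le i\le d$, the isomorphism class of $U(M/(x_{i+1},\ldots,x_d)M)$ is the
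same for all admissible systems of parameters $x_1,\ldots,x_d$ of $M$.
\end{theorem}

Cuong and Quy obtain it by applying their splitting theorem twice, with two
different supports. Our proof is independent of Theorem \ref{A}. When one
parameter is changed, we write the isomorphism down on elements
(Lemma \ref{key}).

Theorem \ref{B} defines modules $U_i(M)\cong U(M/(x_{i+2},\ldots,x_d)M)$ for
$0\le i\le d-1$, the {\it Cohen-Macaulay deviated sequence} of \cite{CQ}. Note
that $\dim U_i(M)\le i$. Now let $I$ be $\fm$-primary and let $\deg(I,\bullet)$
denote the multiplicity. The {\it unmixed degree} is
$$\udeg(I,M)=\deg(I,M)+\sum_{i\,:\,\dim U_i(M)=i}\deg(I,U_i(M)),$$
with $\udeg(I,M)=\ell(M)$ if $M$ has finite length. Assume, as in \cite{CQ},
that $R/\fm$ is infinite whenever generic elements are mentioned. A numerical
function $\Deg(I,\bullet)$ on finitely generated modules is an {\it extended
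degree} (see \cite{DGV}) if
\begin{enumerate}[(i)]
\item $\Deg(I,M)=\Deg(I,M/H^0_\fm(M))+\ell(H^0_\fm(M))$;
\item $\Deg(I,M)\ge\Deg(I,M/xM)$ for generic $x\in I\setminus\fm I$
(Bertini's rule);
\item $\Deg(I,M)=\deg(I,M)$ for Cohen-Macaulay $M$.
\end{enumerate}

\begin{theorem}\label{C}
The function $\udeg(I,\bullet)$ is an extended degree. If $x\in I$ is
superficial for $M,U_1(M),\ldots,U_{d-1}(M)$, then
\begin{equation}\label{bertini}
\udeg(I,M)=\udeg(I,M/xM)+\ell(xU_0(M)).
\end{equation}
\end{theorem}

Under the same hypothesis, \cite{CQ} proves
$\udeg(I,M)\ge\udeg(I,M/xM)$, with equality if $xU_0(M)=0$. The proof of the
third theorem there relies on the splitting theorem, on $dd$-sequences, and on a
description of the primes at which Serre's condition $(S_2)$ fails. We obtain
\eqref{bertini} by computing a Koszul homology module $H_1(x,z;N)$ in two ways.

Several ideas below come from earlier work. The construction of a section in
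Theorem \ref{split} is that of \cite[Proposition 2.1]{CQ11} when $x$ is a single
product, and maps $\oM\to M^2\to M$ are used in \cite[Theorem 2.2]{CQ11} to add
extension classes. A splitting for powers $x^n$, $n\ge5$, is given in
\cite[Theorem 2.7]{CC}. From \cite{CQ} we take the observations in
Lemma \ref{basic}, the exchange of parameters in Theorem \ref{inv}, and the plan
of comparing unmixed degrees term by term. Whatever we use of these is proved
here. Related subquotients and extended degrees, attached to almost $p$-standard
systems of parameters, were studied by D.T. Cuong and Nam \cite{CN15,CN20}. We
did not have those two papers at hand and claim no priority over them.

Section 2 contains the few facts about $\fb(M)$ that we need. Theorems \ref{A},
\ref{B} and \ref{C} are proved in Sections 3, 4 and 5, and the last two proofs
do not use Section 3. Example \ref{sharp} shows that Theorems \ref{A} and
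\ref{B} both fail if the square is replaced by the first power.

\section{Preliminaries}
We write $\Assh M=\{\fp\in\Supp M\mid\dim R/\fp=d\}$. A {\it parameter element}
of $M$ is an element of $\fm$ lying in none of these finitely many primes. We
have $\Ass\oM=\Assh M$. By convention $\dim 0=-\infty$, and $\fb(N)=R$ if $N$
has finite length.

\begin{definition}
A part $x_1,\ldots,x_r$ of a system of parameters of $M$ is {\it admissible} for
$M$ if $x_j\in\fb(M/(x_{j+1},\ldots,x_r)M)^2$ for $1\le j\le r$.
\end{definition}

\begin{lemma}\label{basic}
Let $x$ be a parameter element of $M$.
\begin{enumerate}[\rm(i)]
\item $0:_Mx\subseteq U(M)$.
\item $\fb(M)U(M)=0$. In particular, $0:_Mx=U(M)$ if $x\in\fb(M)$.
\item $\fb(M)\subseteq\fb(M/xM)$.
\item If $x_1,\ldots,x_r$ is admissible for $M$ and $x,x_1,\ldots,x_r$ is part
of a system of parameters of $M$, then $x_1,\ldots,x_r$ is admissible for
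$M/xM$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The support of $0:_Mx$ lies in that of $M/xM$, which has dimension $d-1$.

(ii) By prime avoidance, $\Ann U(M)$ contains a parameter element $y$ of $M$.
Then $U(M)\subseteq 0:_My$, and $\fb(M)$ kills $0:_My$ by definition.

(iii) Placing $x$ in front of a system of parameters of $M/xM$ gives one of $M$.
So every annihilator in the definition of $\fb(M/xM)$ occurs in that of
$\fb(M)$.

(iv) Apply (iii) to each module $M/(x_{j+1},\ldots,x_r)M$.
\end{proof}

The hypothesis on $R$ enters only through the following standard fact, which is
also quoted as background in \cite{CQ}. It serves to produce parameters. The
proofs of Theorems \ref{A} and \ref{B} do not use it, and they are valid over
any Noetherian local ring.

\begin{remark}\label{exist}
Put $\fa(M)=\prod_{i<d}\Ann H^i_\fm(M)$. Then $\fa(M)\subseteq\fb(M)$ by
\cite[Satz 2.4.5]{Sch}. Faltings' annihilator theorem holds over $R$ and gives
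$$V(\fa(M))=\{\fp\in\Supp M\mid\depth M_\fp+\dim R/\fp<d\};$$
see \cite{K} and \cite[Theorem 1.3 and Corollary 3.7]{CC}. Hence, for
$\fp\in\Supp M$,
\begin{equation}\label{F}
\depth M_\fp+\dim R/\fp\ge d\quad\Longrightarrow\quad\fb(M)\nsubseteq\fp.
\end{equation}
This applies to every $\fp\in\Assh M$. So every power of $\fb(M)$ contains a
parameter element, and choosing $x_d,x_{d-1},\ldots$ in turn shows that
$C$-systems, and hence admissible systems, exist.
\end{remark}

\section{The splitting of local cohomology}
Theorem \ref{A} is trivial for $I=R$, so let $I$ be a proper ideal. For
$a\in\fb(M)$, Lemma \ref{basic} (ii) shows that multiplication by $a$ on $M$
factors through a map
$$\mu_a:\oM\to M,\qquad \overline m\mapsto am.$$

\begin{proposition}\label{zero}
If $a\in\fb(M)$ and $i<d-\dim R/I$, then $H^i_I(\mu_a)=0$. Consequently
$aH^i_I(M)=0$.
\end{proposition}
\begin{proof}
We use induction on $i$, for all modules at once. If $i=0$, then $H^0_I(\oM)$ is
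a submodule of $\oM$ of dimension at most $\dim R/I<d$, so it is zero.

Let $i\ge1$, so that $\dim R/I\le d-2$, and let $\xi\in H^i_I(\oM)$. Choose
$y\in I$ outside all primes of $\Ass M\setminus V(I)$. After replacing $y$ by a
power we have $y\xi=0$. Every associated prime of $0:_My$ contains $I$, so this
module is $I$-torsion. Moreover $y$ avoids all $\fp\in\Ass M$ with
$\dim R/\fp\ge d-1$. Hence $y$ is a parameter element of $M$, it is regular on
$\oM$, and $\dim U(M)/yU(M)\le d-2$. Multiplication by $a$ gives a commutative
diagram with exact rows
$$\begin{CD}
0@>>>\oM@>y>>\oM@>>>\oM/y\oM@>>>0\\
@. @V\alpha VV @V\mu_aVV @V\beta VV @.\\
0@>>>M/(0:_My)@>y>>M@>>>M/yM@>>>0.
\end{CD}$$
The image of $U(M)$ in $M/yM$ has dimension at most $d-2$, so it lies in
$U(M/yM)$. Also $a\in\fb(M/yM)$ by Lemma \ref{basic} (iii). Therefore $\beta$
factors through the map $\mu_a$ of the module $M/yM$, and $H^{i-1}_I(\beta)=0$
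by induction. Since $y\xi=0$, the class $\xi$ comes from $H^{i-1}_I(\oM/y\oM)$
under the connecting map. It follows that $H^i_I(\alpha)(\xi)=0$. Now $\alpha$
is $\mu_a$ followed by the projection $M\to M/(0:_My)$. This projection is
injective on $H^i_I$, because $H^i_I(0:_My)=0$. Thus $H^i_I(\mu_a)(\xi)=0$.
\end{proof}

Part (i) of the next result is Theorem \ref{A}. Part (ii) is the complement in
the boundary degree given in \cite[Theorem 3.4]{CQ}, again with the square in
place of the cube.

\begin{theorem}\label{split}
Put $\fb=\fb(M)$ and $t=d-\dim R/I$, and let $x\in\fb^2$ be a parameter element
of $M$.
\begin{enumerate}[\rm(i)]
\item For $i<t-1$ there is a split exact sequence
$$0\to H^i_I(M)\to H^i_I(M/xM)\to H^{i+1}_I(\oM)\to0.$$
\item If the natural map $H^t_I(M)\to H^t_I(\oM)$ is an isomorphism, then
$$0:_{H^{t-1}_I(M/xM)}\fb\ \cong\ H^{t-1}_I(M)\oplus(0:_{H^t_I(M)}\fb).$$
\end{enumerate}
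\end{theorem}
\begin{proof}
Let $a_1,\ldots,a_n$ generate $\fb$ and write $x=\sum a_kc_k$ with $c_k\in\fb$.
Define
$$f=(\mu_{a_1},\ldots,\mu_{a_n}):\oM\to M^n,\qquad
g:M^n\to M,\quad (m_k)\mapsto\textstyle\sum c_km_k.$$
Then $gf=\mu_x$, which is injective by Lemma \ref{basic} (ii). With
$L=\operatorname{coker}f$ we get a commutative diagram with exact rows
$$\begin{CD}
0@>>>\oM@>f>>M^n@>>>L@>>>0\\
@. @| @VgVV @VhVV @.\\
0@>>>\oM@>\mu_x>>M@>>>M/xM@>>>0.
\end{CD}$$
Fix $i<t$ and put $K=\ker H^{i+1}_I(f)$. By Proposition \ref{zero}, both
$H^i_I(g)$ and $H^i_I(\mu_x)$ vanish. The rows give exact sequences
$$H^i_I(M^n)\to H^i_I(L)\xrightarrow{\delta'}K\to0,\qquad
0\to H^i_I(M)\to H^i_I(M/xM)\xrightarrow{\delta}H^{i+1}_I(\oM),$$
with $\delta\circ H^i_I(h)=\delta'$. As $H^i_I(g)=0$, the map $H^i_I(h)$ kills
the image of $H^i_I(M^n)$. So it induces a map $\sigma:K\to H^i_I(M/xM)$, and
$\delta\sigma$ is the inclusion of $K$. Hence
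\begin{equation}\label{dec}
\delta^{-1}(K)=\ker\delta\oplus\sigma(K)\cong H^i_I(M)\oplus K.
\end{equation}
If $i<t-1$, then $K=H^{i+1}_I(\oM)$ by Proposition \ref{zero}. This proves (i).

For (ii) take $i=t-1$. The composite of $\mu_a$ with $M\to\oM$ is multiplication
by $a$ on $\oM$, so the hypothesis gives
$K=0:_{H^t_I(\oM)}\fb\cong0:_{H^t_I(M)}\fb$. Thus $\delta^{-1}(K)$ contains
$0:_{H^{t-1}_I(M/xM)}\fb$. The two are equal, because $\fb$ kills both summands
in \eqref{dec}.
\end{proof}

\section{The Cohen-Macaulay deviated sequences}
The following computation takes the place of local cohomology in the proof of
Theorem \ref{B}.

\begin{lemma}\label{key}
Let $\fb$ be an ideal and $x,y\in R$. Suppose that $y-x\in\fb^2$ and that $\fb$
kills $0:_Mx$ and $0:_My$. Then
$$(xM:_M\fb)/xM\cong(yM:_M\fb)/yM.$$
\end{lemma}
\begin{proof}
Let $a_1,\ldots,a_n$ generate $\fb$ and write $y-x=\sum a_kc_k$ with
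$c_k\in\fb$. Given $m\in xM:_M\fb$, choose $m_k\in M$ with $a_km=xm_k$ and set
$$\theta(m)=m+\sum_kc_km_k.$$
Each $m_k$ is unique modulo $0:_Mx$, which $c_k$ kills. So $\theta$ is well
defined and $R$-linear. The element $a_jm_k-a_km_j$ lies in $0:_Mx$, whence
$c_ka_jm_k=c_ka_km_j$. Therefore
$$a_j\theta(m)=xm_j+\sum_kc_ka_km_j=ym_j\qquad\text{for all }j.$$
Thus $\theta$ maps $xM:_M\fb$ to $yM:_M\fb$. Exchanging $x$ with $y$ and
replacing $c_k$ by $-c_k$ defines a map $\theta'$ in the other direction. By the
last display, $\theta'(\theta(m))$ may be computed with the same elements $m_k$,
so it equals $m$. By symmetry $\theta\theta'$ is also the identity. Finally, for
$u\in M$ we have $\theta(xu)=xu+\sum c_ka_ku=yu$, so $\theta(xM)=yM$.
\end{proof}

\begin{corollary}\label{one}
If $d\ge2$ and $x,y\in\fb(M)^2$ are parameter elements of $M$, then
$U(M/xM)\cong U(M/yM)$.
\end{corollary}
\begin{proof}
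By Lemma \ref{basic}, the ideal $\fb=\fb(M)$ kills $0:_Mx$ and $U(M/xM)$. In
particular $U(M/xM)$ is the largest submodule of $(xM:_M\fb)/xM$ of dimension
less than $d-1$. The same holds for $y$, and Lemma \ref{key} applies.
\end{proof}

Theorem \ref{B} is the case $r=d-i$ of the next result. The passage from one
parameter to several is the exchange argument of \cite[Theorem 4.1]{CQ}.

\begin{theorem}\label{inv}
Let $r<d$, and let $x_1,\ldots,x_r$ and $y_1,\ldots,y_r$ be admissible for $M$.
Then
$$U(M/(x_1,\ldots,x_r)M)\cong U(M/(y_1,\ldots,y_r)M).$$
\end{theorem}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. For $r\ge1$ put
$N=M/(x_2,\ldots,x_r)M$ and $N'=M/(y_2,\ldots,y_r)M$. Both have dimension
$e=d-r+1\ge2$. As $\fb(N)$ contains $x_1$ and $\Ann N$, we have
$\dim R/\fb(N)<e$. Likewise $\dim R/\fb(N')<e$. By prime avoidance, some
$z\in\fm\,\fb(N)^2\,\fb(N')^2$ is a parameter element of both $N$ and $N'$. Then
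$$U(N/x_1N)\cong U(N/zN)\cong U(N'/zN')\cong U(N'/y_1N').$$
The outer isomorphisms come from Corollary \ref{one}. The middle one is the
inductive hypothesis for $M/zM$, for which $x_2,\ldots,x_r$ and $y_2,\ldots,y_r$
are admissible by Lemma \ref{basic} (iv).
\end{proof}

The modules $U_i(M)$ of the introduction are now defined up to isomorphism. They
agree with those of \cite{CQ}, since $C$-systems are admissible. Directly from
the definition, every parameter element $z\in\fb(M)^2$ satisfies
\begin{equation}\label{rec}
U_i(M/zM)\cong U_i(M)\qquad\text{for }0\le i\le d-2.
\end{equation}

The next example, which is not needed later, shows that the exponent $2$ cannot
be lowered.

\begin{example}\label{sharp}
Let $R=k[[X,Y]]$ with $k$ a field, and let $V=\fm^2/(X^3,X^2Y^2,Y^3)$. This
module has basis $X^2,XY,Y^2,X^2Y,XY^2$, and $W=\fm V$ is spanned by the last
two. We have $\fm^2V=0$, and $yV=W$ for all $y\in\fm\setminus\fm^2$. Let
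$v\in V$ be the class of $Y^2$ and set
$$M=(V\oplus Re_1\oplus Re_2)/R(Ye_1-Xe_2-v).$$
Sending $e_1,e_2$ to $X,Y$ gives an exact sequence $0\to V\to M\to\fm\to0$. So
$d=2$, $U(M)=H^0_\fm(M)=V$ and $H^1_\fm(\oM)\cong k$.

Let $0\ne y=\alpha X+\beta Y$ with $\alpha,\beta\in R$, and put
$e=\alpha e_1+\beta e_2$. Since $H^0_\fm(\fm/y\fm)=yR/y\fm$, we have
$$U(M/yM)=H^0_\fm(M/yM)=(V+Re)/yM.$$
From $Xe=ye_1-\beta v$ we get $X^2e\equiv-\beta Xv$ modulo $yM$. The element
$\beta Xv$ lies in $W=yV$ if $y\notin\fm^2$, and it is zero if $y\in\fm^2$. Thus
$X^2$ kills $U(M)$ and every $U(M/yM)$. By Lemma \ref{basic} (i),
$X^2\in\fb(M)$.

Now take $y=X^2$ and $e=Xe_1$. As a vector space, $E=U(M/X^2M)$ is $V\oplus ke$,
and in $E$ we have $Xe=0$ and $Ye=Xv=XY^2$. So $0:_EX$ is spanned by $W$, the
element $X^2\in V$, and $e$. Multiplication by $Y$ sends the last two to a basis
of $W$. Hence the socle of $E$ is $W$, whereas that of $V\oplus k$ contains
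$W\oplus k$. Therefore
$$U(M/X^2M)=H^0_\fm(M/X^2M)\not\cong H^0_\fm(M)\oplus H^1_\fm(\oM)
\cong U(M/X^4M),$$
where the last isomorphism is given by Theorem \ref{A}. Both $X^2$ and $X^4$ are
parameter elements in $\fb(M)$. So Theorems \ref{A} and \ref{B} fail for the
first power of $\fb(M)$.
\end{example}

\section{The unmixed degrees}
Fix an $\fm$-primary ideal $I$. For a finitely generated module $N$ with
$\dim N\le i$, put
$$\deg_iN=\lim_{n\to\infty}\frac{i!\,\ell(N/I^nN)}{n^i}.$$
This is $\deg(I,N)$ if $\dim N=i$ and zero otherwise, and $\deg_0$ is the
length. The function $\deg_i$ is additive on short exact sequences of modules of
dimension at most $i$ \cite[Corollary 4.7.7]{BH}. In this notation
$$\udeg(I,M)=\deg_dM+\sum_{i=0}^{d-1}\deg_iU_i(M).$$

We begin with the first axiom of an extended degree.

\begin{proposition}\label{finite}
If $L\subseteq M$ has finite length, then $\udeg(I,M)=\udeg(I,M/L)+\ell(L)$.
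\end{proposition}
\begin{proof}
Since $\deg_iL=0$ for $i>0$, it is enough to find exact sequences
$$0\to L\to U_i(M)\to U_i(M/L)\to0\qquad(0\le i\le d-1).$$
We use induction on $d$. For $i=d-1$ we have $U(M/L)=U(M)/L$, and this also
settles $d=1$. For $i<d-1$, Remark \ref{exist} gives
$z\in\fb(M)^2\cap\fb(M/L)^2$ which is a parameter element of $M$ and of $M/L$.
If $zm\in L\subseteq U(M)$, then $m\in U(M)$ because $z$ is regular on $\oM$, so
$zm=0$. Thus $L$ embeds in $M/zM$, with quotient $(M/L)/z(M/L)$. Now apply the
inductive hypothesis to $M/zM$, and \eqref{rec} to $M$ and $M/L$.
\end{proof}

\begin{remark}\label{sup}
We recall the standard facts on superficial elements; see \cite[\S22]{N} and
\cite[Chapter 1]{RV}. An element $x\in I$ is {\it superficial} for $N$ if there
is $c$ such that $(I^{n+1}N:x)\cap I^cN=I^nN$ for all $n\ge c$. If $R/\fm$ is
infinite and finitely many modules are given, then a generic $x\in I$, that is,
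one whose class lies in a suitable nonempty Zariski open subset of $I/\fm I$, is
superficial for all of them. If $x$ is superficial for $N$, then $0:_Nx$ has
finite length and
$$\ell(N/(I^{n+1}N+xN))=\ell(I^nN/I^{n+1}N)+\ell(0:_Nx)\qquad\text{for }n\gg0.$$
So if $i\ge1$ and $\dim N\le i$, then $\dim N/xN\le i-1$ and
\begin{equation}\label{S}
\deg_iN=\deg_{i-1}(N/xN)-\deg_{i-1}(0:_Nx).
\end{equation}
\end{remark}

Bertini's rule rests on one lemma.

\begin{lemma}\label{koszul}
Let $N$ be finitely generated of dimension $j\ge2$, and let $x\in I$ be a
parameter element of $N$ which is superficial for $U(N)$. Then there is
$z\in\fb(N)^2$ such that $x,z$ is part of a system of parameters of $N$ and
$$\deg_{j-2}U(N/xN)=\deg_{j-1}U(N)+\deg_{j-2}(0:_{U(N/zN)}x).$$
\end{lemma}
\begin{proof}
By Lemma \ref{basic} (i) we have $0:_Nx=0:_{U(N)}x$, and this module has finite
length. Let $\fp\in\Assh N/xN$. Then $\dim R/\fp=j-1\ge1$, so $x\in\fp$ is
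regular on $N_\fp$. By \eqref{F}, $\fb(N)\nsubseteq\fp$. Hence we can choose a
parameter element $z$ of $N/xN$ in $\fm\,\fb(N)^2$.

The Koszul homology module $H=H_1(x,z;N)$ is killed by $(x,z)+\Ann N$, so
$\dim H\le j-2$. Taking $x$ and $z$ in the two possible orders gives exact
sequences \cite[Corollary 1.6.13]{BH}
\begin{gather*}
0\to(0:_Nz)/x(0:_Nz)\to H\to0:_{N/zN}x\to0,\\
0\to(0:_Nx)/z(0:_Nx)\to H\to0:_{N/xN}z\to0.
\end{gather*}
As $z\in\fb(N)\subseteq\fb(N/xN)$, Lemma \ref{basic} turns them into
\begin{gather*}
0\to U(N)/xU(N)\to H\to0:_{U(N/zN)}x\to0,\\
0\to0:_{U(N)}x\to H\to U(N/xN)\to0.
\end{gather*}
Equate the two resulting expressions for $\deg_{j-2}H$, and apply \eqref{S} to
$U(N)$ with $i=j-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The three axioms are obvious for modules of finite length, so let $d>0$.
Axiom (i) follows from Proposition \ref{finite}. If $M$ is Cohen-Macaulay, so
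are its quotients by parts of systems of parameters. Then every $U_i(M)$ is
zero, which gives (iii). By Remark \ref{sup}, axiom (ii) follows from
\eqref{bertini}, which we now prove.

Write $U_i=U_i(M)$. Since $\ell(xU_0)=\ell(U_0)-\ell(0:_{U_0}x)$, we must show
that
\begin{equation}\label{goal}
\udeg(I,M/xM)=\deg_dM+\sum_{i=1}^{d-1}\deg_iU_i+\ell(0:_{U_0}x).
\end{equation}
Being superficial for $M$, the element $x$ is a parameter element of $M$. If
$d=1$, then $0:_Mx=0:_{U(M)}x$ and \eqref{goal} is \eqref{S}.

Let $d\ge2$. For $j=d,d-1,\ldots,1$ we construct
$M_j=M/(x_{j+1},\ldots,x_d)M$ such that $x_{j+1},\ldots,x_d$ is admissible for
$M$ and $x$ is a parameter element of $M_j$. Start with $M_d=M$. Given $M_j$
with $j\ge2$, the element $x$ is superficial for $U(M_j)\cong U_{j-1}$. We take
for $x_j$ the element $z$ which Lemma \ref{koszul} provides for $N=M_j$.

By Lemma \ref{basic} (iv), $x_{j+1},\ldots,x_d$ is admissible for $M/xM$. So
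$U(M_j/xM_j)\cong U_{j-2}(M/xM)$ for $j\ge2$. With $i=j-2$, the formula of
Lemma \ref{koszul} reads
$$\deg_iU_i(M/xM)=\deg_{i+1}U_{i+1}+\deg_i(0:_{U_i}x)\qquad(0\le i\le d-2).$$
The last term vanishes for $i\ge1$, because $0:_{U_i}x$ has finite length. Also
$\deg_{d-1}(M/xM)=\deg_dM$ by \eqref{S}. Adding these equalities gives
\eqref{goal}.
\end{proof}

\end{document}
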